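\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem*{maincorollary}{Corollary \ref{main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Small saturating sets and the Andr\'e/Bruck-Bose representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(n-1)$-saturating sets of $\PG(r-1,q^n)$ that are unions of subgeometries of order $q$ with a common hyperplane. Using a subline whose Andr\'e/Bruck-Bose representation is an affine line, we show explicitly that $2n+1$ subgeometries of dimension $r-n$ suffice when $q\geq n$. We also prove that $n+O(n^{3/4})$ of them suffice for all $q$ and $r$. The coefficient in the bound of \cite{Denaux} is $n(n+1)/2$. As a consequence, we determine the length function $\ell_Q(r,R)$ of linear covering codes up to an absolute constant factor whenever $Q^{r/R}$ is an integer, which answers a question of Denaux for these parameters.
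\end{abstract}

\section{Preliminaries}

A point set $\cS$ of $\PG(r-1,Q)$ is {\em $(R-1)$-saturating} if every point lies in the span of at most $R$ points of $\cS$. Equivalently, the points of $\cS$ are the columns of a parity check matrix of a linear code with codimension $r$ and covering radius at most $R$ (see \cite{Covering,DGMP}). The smallest size of such a set is the {\em length function} $\ell_Q(r,R)$. A counting argument shows that $\ell_Q(r,R)$ exceeds $\frac{R}{e}Q^{(r-R)/R}$. In \cite[Section 5]{Denaux}, Denaux poses the problem of finding a constant $c$, independent of $Q$ and preferably also of $r$ and $R$, such that
\begin{equation}\label{problem}
\ell_Q(r,R)\leq c\,R\,Q^{(r-R)/R}.
\end{equation}

The cases listed in \cite{Denaux} in which $c$ was known to be independent of $Q$ are exactly those in which $Q^{r/R}$ is an integer. If $R$ divides $r$, then $R$ independent subspaces give \eqref{problem} with $c=2$; see \cite{DMP19} for refinements. The other cases reduce to $Q=q^R$. For such fields, Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP} gave a general bound with main term $\binom{r}{R-1}q^{r-R}$, and Denaux lowered the coefficient to $R(R+1)/2$. Strong blocking sets in a subgeometry do better when $r-R$ is small: for large $q$ the subspaces of \cite{FS} give a coefficient of about $R(r-R+1)$, and further improvements for $R\geq 2r/3$ are found in \cite{HN}. None of these bounds gives a value of $c$ that is independent of both $r$ and $R$. We will obtain such a value.

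\begin{maincorollary}
Let $r>R\geq1$ and let $Q$ be a prime power such that $Q^{r/R}$ is an integer. Then
\[
\frac{1}{e}\,R\,Q^{(r-R)/R}<\ell_Q(r,R)\leq 7\,R\,Q^{(r-R)/R}.
\]
\end{maincorollary}

For $Q=q^R$ we prove more: the constant $7$ may be replaced by $1+O(R^{-1/4})$, uniformly in $q$ and $r$. Our explicit construction in Section \ref{sublines} draws on the description of subgeometries in the Andr\'e/Bruck-Bose representation by Rottey, Sheekey and Van de Voorde \cite{RSV}.

The known bounds are stated in Subsection \ref{known}, and the representation is recalled in Subsection \ref{ABB}. In Subsection \ref{cones} we reduce the problem to finding a small {\em basic} set of vectors, a notion that does not involve $r$. Subsection \ref{exchange} introduces the exchange map on which our constructions rest. In Section \ref{sublines} we build a basic set from one subline (Theorem \ref{explicit}). In Section \ref{allfields} we remove the condition $q\geq n$ (Theorem \ref{oneexchange}) and find the asymptotic size of the smallest basic sets (Theorem \ref{twoexchanges}). The bounds for saturating sets are derived in Section \ref{bounds}.

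Throughout, $K=\Fqn$ and $\omega$ is an element with $\Fq(\omega)=K$. For elements of $K$, the words {\em independent} and {\em basis} refer to $K$ as a vector space over $\Fq$. The point defined by a vector $v$ over a field $F$ is written $(v)_F$, and $e_1,\ldots,e_n$ are the unit vectors of $K^n$.

\subsection{Known bounds on the length function}\label{known}

\begin{result}\label{lower}{\rm \cite[Subsection 4.2]{Denaux}}
For $r\geq R\geq1$ we have $\ell_Q(r,R)>\frac{R}{e}Q^{(r-R)/R}$.
\end{result}

\begin{result}\label{denaux}{\rm \cite[Section 3]{Denaux}}
For $2<n<r$ we have
\[
\ell_{q^n}(r,n)\leq\frac{n(n+1)}{2}\,q^{r-n}+n(n-1)\frac{q^{r-n}-1}{q-1}.
\]
\end{result}

Placing two saturating sets in complementary subspaces gives the following.

\begin{result}\label{sum}{\rm \cite[Lemma 10]{Ughi}}
We have $\ell_Q(r_1+r_2,R_1+R_2)\leq\ell_Q(r_1,R_1)+\ell_Q(r_2,R_2)$.
\end{result}

\begin{remark}
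Some authors require the covering radius to be exactly $R$. For $r\geq R$ this gives the same function. Indeed, projecting a set from one of its points, and then adding a point outside the quotient space, does not increase the size and raises the covering radius by $0$ or $1$. Repeating this in the quotient, we reach covering radius $r$ after $r$ steps.
\end{remark}

\subsection{The Andr\'e/Bruck-Bose representation}\label{ABB}

Choose a hyperplane at infinity in $\PG(d,q^n)$. The remaining points form the affine space $K^d$, which we may view as $\AG(dn,q)$. The points at infinity then become the elements of a Desarguesian $(n-1)$-spread. For $d=2$ this is the representation of Andr\'e \cite{Andre} and of Bruck and Bose \cite{BB}. We call it the {\em ABB-representation} for every $d$.

By \cite{RSV}, the image of a subgeometry of $\PG(2,q^n)$ is governed by its position with respect to the line at infinity. A tangent $\Fq$-subline becomes an affine line, and a secant $\Fq$-subplane becomes an affine plane \cite[Theorems 2.3 and 3.1]{RSV}. An external subline becomes a normal rational curve. A tangent subplane becomes a normal rational scroll, and in suitable coordinates a directrix of maximal degree $n-1$ is the curve
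\[
\cN_\omega=\left\{\left(\frac{1}{\omega-a}\right)_{\Fq}\ \middle|\ a\in\Fq\right\}\cup\left\{(1)_{\Fq}\right\}
\]
in a spread element $\PG(K,\Fq)$ \cite[Theorems 2.6 and 3.5]{RSV}. We will meet analogues of the first two facts in higher dimension, and we will verify them in coordinates where they occur. We need that the points of $\cN_\omega$ are in general position.

\begin{lemma}\label{frame}
If $a_1,\ldots,a_{n-1}\in\Fq$ are distinct, then $1,\frac{1}{\omega-a_1},\ldots,\frac{1}{\omega-a_{n-1}}$ is a basis of $K$.
\end{lemma}
\begin{proof}
Put $P(X)=\prod_i(X-a_i)$. Evaluating at the $a_i$ shows that the $n$ polynomials $P(X)$ and $P(X)/(X-a_i)$ are linearly independent. They have degree less than $n$, so their values at $\omega$ are independent. Now divide by $P(\omega)$.
\end{proof}

\subsection{Subgeometries with a common hyperplane}\label{cones}

Let $r=n+s$ with $s\geq1$, and write the vectors of $K^r$ as pairs in $K^n\times K^s$. For a non-zero $w\in K^n$, put
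\[
\cB_w=\{(w,u)_K\mid u\in\Fq^s\}\ \cup\ \{(0,u)_K\mid u\in\Fq^s,\ u\neq0\}.
\]
This is an $s$-dimensional subgeometry of order $q$. Its points $(0,u)_K$ form a hyperplane of $\cB_w$ that does not depend on $w$.

Take this hyperplane at infinity. If we use the representatives $(\lambda w,y)$ for the affine points of the span of $\cB_w$, then the ABB-representation of $\cB_w$ is the subspace $\lambda\Fq^s$ of $K^s$. The subspaces $\lambda_1\Fq^s,\ldots,\lambda_n\Fq^s$ span $K^s$ exactly when $\lambda_1,\ldots,\lambda_n$ is a basis of $K$. This condition appears in the following notion.

\begin{definition}
A set $W$ of non-zero vectors of $K^n$ is {\em basic} if every non-zero $z\in K^n$ can be written as
\[
z=\lambda_1w_1+\cdots+\lambda_nw_n,
\]
where $w_1,\ldots,w_n\in W$ are not necessarily distinct and $\lambda_1,\ldots,\lambda_n$ is a basis of $K$. We write $m(n,q)$ for the smallest size of a basic set.
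\end{definition}

A basic set spans $K^n$, so $m(n,q)\geq n$. The next two lemmas are a coordinate version of the method of \cite{Denaux}; see also \cite{DRV} and the concatenating constructions in \cite{DGMP}.

\begin{lemma}\label{lift}
If $W$ is basic, then $\bigcup_{w\in W}\cB_w$ is an $(n-1)$-saturating set of $\PG(r-1,q^n)$. Hence
\[
\ell_{q^n}(r,n)\leq m(n,q)\,q^{r-n}+\frac{q^{r-n}-1}{q-1}.
\]
\end{lemma}
\begin{proof}
Consider a point $(z,y)_K$. If $z\neq0$, write $z=\sum_i\lambda_iw_i$ as in the definition. Expanding each coordinate of $y$ in the basis $\lambda_1,\ldots,\lambda_n$ gives $y=\sum_i\lambda_iu_i$ with $u_i\in\Fq^s$. Then $(z,y)=\sum_i\lambda_i(w_i,u_i)$. If $z=0$, expand $y$ in any basis to obtain $(0,y)=\sum_i\lambda_i(0,u_i)$, and omit the terms with $u_i=0$.
\end{proof}

\begin{lemma}\label{triangle}
We have $m(n,q)\leq n(n+1)/2$.
\end{lemma}
\begin{proof}
Let $W=\{\omega^{-j}e_i\mid 0\leq j<i\leq n\}$, and let $z\neq0$ have its non-zero coordinates in positions $i_1<\cdots<i_k$. For each $h$, the $i_h\geq h$ elements $\omega^jz_{i_h}$ with $0\leq j<i_h$ are independent. So we can successively choose one of them, $\lambda_h$, outside the span of $\lambda_1,\ldots,\lambda_{h-1}$. This writes $z$ as $\sum_{h=1}^k\lambda_hw_h$ with $w_h\in W$ and independent coefficients.

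If $k<n$, take $\beta$ outside the span of the coefficients and replace $\lambda_1w_1$ by $(\lambda_1-\beta)w_1+\beta w_1$. The $k+1$ new coefficients are independent, and we repeat until there are $n$ terms.
\end{proof}

\subsection{Exchanging a unit vector}\label{exchange}

Each extra vector in Lemma \ref{triangle} can alter only one coefficient. We will use vectors that alter all coefficients at once. Let $z\in K^n$ and let $l$ be an index with $z_l\neq0$. If $w\in K^n$ has $w_l\neq0$, then
\begin{equation}\label{pivot}
z=y_l\,w+\sum_{i\neq l}y_i\,e_i,\qquad\text{where}\quad y_l=\frac{z_l}{w_l}\quad\text{and}\quad y_i=z_i-y_lw_i\ \ (i\neq l).
\end{equation}
We put $\phi_{z,l}(w)=(y_1,\ldots,y_n)$ in this case, and $\phi_{z,l}(w)=w$ if $w_l=0$.

\begin{lemma}\label{bijection}
The map $\phi_{z,l}$ is a permutation of $K^n$. The $i$-th coordinate of $y=\phi_{z,l}(w)$ depends only on $z_i,z_l,w_i,w_l$. If $y_l\neq0$, then \eqref{pivot} holds.
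\end{lemma}
\begin{proof}
By definition, $y_l\neq0$ if and only if $w_l\neq0$. In that case $w$ is recovered from $w_l=z_l/y_l$ and $w_i=(z_i-y_i)/y_l$. The other statements are clear from the formulas.
\end{proof}

\section{Basic sets from a tangent subline}\label{sublines}

In this section we assume that $q\geq n\geq2$. We choose a subline of $\PG(n-1,q^n)$ that is tangent to all $n$ coordinate hyperplanes. Whichever of them is taken at infinity, the subline then becomes an affine line. The curve $\cN_\omega$ will be used to control the direction of this line.

\subsection{A subline tangent to every coordinate hyperplane}

Fix distinct elements $a_1,\ldots,a_n\in\Fq$ and put $\gamma_i=1/(\omega-a_i)$. Define
\[
w(t)=\bigl(\gamma_1(t-a_1),\ldots,\gamma_n(t-a_n)\bigr)\quad\text{for }t\in\Fq,\qquad w(\infty)=(\gamma_1,\ldots,\gamma_n).
\]
The points $(w(t))_K$ form an $\Fq$-subline $\cL$.

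\begin{lemma}\label{line}
The subline $\cL$ meets the hyperplane $X_l=0$ only in the point $(w(a_l))_K$. For $t\neq a_l$, put $\tau=1/(t-a_l)$, with $\tau=0$ if $t=\infty$. Then $w(t)_l\in\gamma_l\Fq^*$ and
\[
\frac{w(t)_i}{w(t)_l}=\frac{\gamma_i}{\gamma_l}+\tau\,(a_l-a_i)\frac{\gamma_i}{\gamma_l}\qquad(i\neq l).
\]
In particular, the ABB-representation of $\cL$ with respect to $X_l=0$ is an affine line with parameter $\tau\in\Fq$.
\end{lemma}
\begin{proof}
This follows from the identity $(t-a_i)/(t-a_l)=1+(a_l-a_i)/(t-a_l)$.
\end{proof}

\subsection{The basic set}

\begin{theorem}\label{explicit}
Let $q\geq n\geq2$, and let $T\subseteq\Fq\cup\{\infty\}$ satisfy $|T\setminus\{a_l\}|\geq n$ for every $l$. Then
\[
W=\{e_1,\ldots,e_n\}\cup\{w(t)\mid t\in T\}
\]
is basic. Consequently $m(n,q)\leq2n+1$ if $q\geq n$, and $m(n,q)\leq2n$ if $q\geq2n-1$.
\end{theorem}
\begin{proof}
Let $z\neq0$ and choose $l$ with $z_l\neq0$. For $t\in T\setminus\{a_l\}$, let $y=\phi_{z,l}(w(t))$. By \eqref{pivot}, it suffices to find $t$ for which $y_1,\ldots,y_n$ is a basis. We may multiply all $y_i$ by $\gamma_l/z_l$. By Lemma \ref{line}, this turns $y_l$ into a non-zero element of $\Fq$, and for $i\neq l$ it turns $y_i$ into
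\begin{equation}\label{moving}
\xi_i-\tau\,(a_l-a_i)\gamma_i,\qquad\text{where }\ \xi_i=\frac{\gamma_lz_i}{z_l}-\gamma_i .
\end{equation}
The elements $\xi_i$ do not depend on $t$. We therefore need the $n-1$ elements \eqref{moving} to form a basis of the quotient space $K/\Fq$.

By Lemma \ref{frame}, the classes of the $\gamma_i$ with $i\neq l$ form a basis of this quotient. With respect to it, the elements \eqref{moving} have coordinate matrix $X-\tau D$. Here $X$ is an $(n-1)\times(n-1)$ matrix over $\Fq$ that does not depend on $t$, and $D$ is the diagonal matrix with the non-zero entries $a_l-a_i$. Hence $\det(X-\tau D)$ is a polynomial in $\tau$ of degree exactly $n-1$. As $t$ runs through $T\setminus\{a_l\}$, the parameter $\tau$ takes at least $n$ distinct values, and one of these is not a root. So $W$ is basic.

For the last statement, take $T=\{a_1,\ldots,a_n,\infty\}$ in general. If $q\geq2n-1$, take instead $n$ elements of $\Fq\cup\{\infty\}$ different from $a_1,\ldots,a_n$.
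\end{proof}

\begin{remark}
In the ABB-representation, the unsuitable points for a given $z$ are cut out by a determinant of degree $n-1$. The proof shows that the affine line representing $\cL$ never lies in this hypersurface, whatever $z$ is. Counting the roots of a determinant along a curve is also the method of \cite{FS}. There the determinant has degree about $n(r-n+1)$, whereas ours does not depend on $r$.
\end{remark}

\section{Basic sets over arbitrary fields}\label{allfields}

When $q<n$, a subline has too few points for the argument of Section \ref{sublines}. We now exchange with random vectors. By Lemma \ref{bijection}, these give independent trials for each fixed $z$. This is a variant of the familiar method of covering by random translates (see \cite{Covering}). Since there are about $q^{n^2}$ vectors $z$, each trial has to fail with very small probability. We achieve this by offering two values for some of the coefficients.

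All random choices below are uniform and mutually independent.

\subsection{Choosing a basis from pairs}

\begin{result}\label{rado}{\rm \cite{Rado}}
Let $X_1,\ldots,X_k$ be finite subsets of a vector space. There exist linearly independent vectors $x_i\in X_i$, $i=1,\ldots,k$, if and only if $\bigcup_{i\in I}X_i$ spans a space of dimension at least $|I|$ for every $I\subseteq\{1,\ldots,k\}$.
\end{result}

\begin{lemma}\label{pairs}
Choose $2k$ random vectors of $\Fq^k$, arranged in $k$ pairs. The probability that no basis of $\Fq^k$ can be formed by taking one vector from each pair is at most $4kq^{-k-1}$.
\end{lemma}
\begin{proof}
If there is no such basis, then by Result \ref{rado} some $j\geq1$ of the pairs lie in a subspace of dimension $j-1$. Put $i=k-j$. Such a subspace has codimension $i+1$. Since $\prod_{h\geq1}(1-2^{-h})>1/4$, there are fewer than $4q^{(j-1)(i+1)}$ of them. Each contains $j$ given pairs with probability $q^{-2j(i+1)}$.

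Moreover $\binom{k}{j}\leq2^{ij}\leq q^{ij}$, because $\binom{k}{j}$ counts the Young diagrams inside an $i\times j$ rectangle. So a given $j$ contributes at most
\[
q^{ij}\cdot4q^{-(j+1)(i+1)}=4q^{-k-1},
\]
and there are $k$ values of $j$.
\end{proof}

For Subsection \ref{two} we need a version in which the multiplier is fixed and part of the basis is prescribed.

\begin{lemma}\label{complete}
Let $k\geq9$, and let $F$ be an $\Fq$-subspace of $K$ of codimension $d\geq3k$. Choose $x_1,\ldots,x_d\in K$ at random. With probability at least $1-q^{-k/2}$, there are $\varepsilon_1,\ldots,\varepsilon_k\in\{0,1\}$ such that
\[
F+\langle\omega^{\varepsilon_1}x_1,\ldots,\omega^{\varepsilon_k}x_k,\,x_{k+1},\ldots,x_d\rangle_{\Fq}=K.
\]
\end{lemma}
\begin{proof}
Put $F'=F+\langle x_{k+1},\ldots,x_d\rangle_{\Fq}$. Adding the vectors one at a time, we see that $F'$ has codimension larger than $k$ with probability at most $\sum_{c>k}q^{-c}\leq q^{-k}$.

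If $F'+\omega F'\neq K$, then some non-zero $\Fq$-linear form $f$ vanishes on $F$, and on $x_i$ and $\omega x_i$ for all $i>k$. Fewer than $q^d$ non-zero forms vanish on $F$. For each of them, the forms $x\mapsto f(x)$ and $x\mapsto f(\omega x)$ are linearly independent, because $\omega\notin\Fq$. So this event has probability at most $q^{d-2(d-k)}\leq q^{-k}$.

Now fix $x_{k+1},\ldots,x_d$ such that $F'$ has codimension $k$ and $F'+\omega F'=K$. Then $F'\cap\omega^{-1}F'$ has codimension $2k$, so the map $x\mapsto(x+F',\omega x+F')$ from $K$ to $(K/F')^2$ is onto. The pairs $(x_i,\omega x_i)$ with $i\leq k$ therefore give $2k$ independent uniform vectors of $K/F'$. By Lemma \ref{pairs}, they fail to provide a basis with probability at most $4kq^{-k-1}\leq2kq^{-k}$.

The total probability of failure is at most $(2k+2)q^{-k}$, and $2k+2\leq2^{k/2}$ for $k\geq9$.
\end{proof}

\subsection{One exchange}

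\begin{theorem}\label{oneexchange}
For every prime power $q$ and every $n\geq13$ we have $m(n,q)\leq6n$.
\end{theorem}
\begin{proof}
Let $\alpha\in K^n$. Call $y\in K^n$ {\em good for $l$} if we can choose $y_i'\in\{y_i,\alpha_iy_i\}$, for all $i\neq l$, such that $y_l$ and the $y_i'$ form a basis of $K$.

First take both $\alpha$ and $y$ at random, and fix $l$. The vector $y$ has a zero coordinate with probability at most $nq^{-n}$. If it has none, then the $\alpha_iy_i$ are uniform and independent of $y$ and of each other. So, on the event that $y$ has no zero coordinate, we may replace the $\alpha_iy_i$ by new random elements of $K$. Applying Lemma \ref{pairs} in $K/\langle y_l\rangle_{\Fq}$, with $k=n-1$, we find that $y$ is not good for $l$ with probability at most
\[
nq^{-n}+4(n-1)q^{-n}\leq5nq^{-n}.
\]
Summing over $l$ and averaging, we can fix $\alpha$ such that the proportion of vectors $y$ that are not good for some $l$ is at most $5n^2q^{-n}$. This is at most $q^{-n/4}$, since $5n^2\leq2^{3n/4}$ for $n\geq13$.

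Next choose $w^{(1)},\ldots,w^{(4n)}\in K^n$ at random. For every $z\neq0$ fix an index $l$ with $z_l\neq0$. By Lemma \ref{bijection}, the vectors $\phi_{z,l}(w^{(a)})$ are independent and uniform. The probability that none of them is good for $l$ is at most $(q^{-n/4})^{4n}=q^{-n^2}$. There are fewer than $q^{n^2}$ non-zero vectors $z$, so we can fix the $w^{(a)}$ such that this happens for no $z$.

Let $W$ consist of the $e_i$, the vectors $\alpha_i^{-1}e_i$ with $\alpha_i\neq0$, and the non-zero $w^{(a)}$. Suppose that $y=\phi_{z,l}(w^{(a)})$ is good for $l$. Then $y_l\neq0$, so \eqref{pivot} holds with $w=w^{(a)}$. Each term $y_ie_i$ is $y_i'$ times either $e_i$ or $\alpha_i^{-1}e_i$. Hence $W$ is basic, and $|W|\leq6n$.
\end{proof}

\subsection{Two exchanges}\label{two}

We now perform two exchanges in succession, so that the numbers of trials multiply while the numbers of vectors only add. The second exchange must leave the coefficient of the first vector unchanged, although the position $l$ depends on $z$. For this reason we divide the positions into blocks.

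\begin{theorem}\label{twoexchanges}
There is an absolute constant $n_0$ such that, for every prime power $q$ and every $n\geq n_0$,
\[
n\leq m(n,q)\leq n+12n^{3/4}.
\]
\end{theorem}
\begin{proof}
Put $b=\lceil n^{3/4}\rceil$ and $M=\lceil n^{1/2}\rceil$, so that $b^2M\geq n^2$. We take $n$ large enough that $b\geq9$ and $n\geq4b+1$. Partition $\{1,\ldots,n\}$ into $\lceil n/b\rceil$ blocks of size at most $b$. For each block $B$, fix an index $p=p(B)\notin B$ and put $D=D(B)=B\cup\{p\}$.

\medskip
\noindent{\em The second exchange.}
Fix a block $B$. Call $y\in K^n$ {\em $B$-regular} if the $y_i$ with $i\in D$ are independent. Let $U$ be the set of vectors $u\in K^n$ with $u_p=1$ and $u_i=0$ for $i\in B$. We say that $u\in U$ {\em completes} $y$ if there are $\varepsilon_i\in\{0,1\}$ for $i\notin D$, with $\varepsilon_i=0$ when $i>2b+1$, such that the elements
\begin{equation}\label{coefficients}
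y_i\quad(i\in D),\qquad\omega^{\varepsilon_i}(y_i-y_pu_i)\quad(i\notin D)
\end{equation}
form a basis of $K$.

Let $y$ be $B$-regular, so that $y_p\neq0$, and choose $u\in U$ at random. Then the elements $y_i-y_pu_i$ with $i\notin D$ are uniform and mutually independent. There are $n-|D|\geq3b$ of them, and at least $b$ have an index $i\leq2b+1$. We apply Lemma \ref{complete} with $k=b$ and with $F$ the span of the $y_i$, $i\in D$. It shows that $u$ fails to complete $y$ with probability at most $q^{-b/2}$. Hence $M$ random vectors of $U$ all fail with probability at most $q^{-bM/2}$.

By averaging over $y$, we can fix a set $U_B\subseteq U$ of at most $M$ vectors with the following property. Call $y$ {\em $B$-exceptional} if it is $B$-regular and no vector of $U_B$ completes it. Then the proportion of $B$-exceptional vectors in $K^n$ is at most $q^{-bM/2}$.

\medskip
\noindent{\em The first exchange.}
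Choose $w^{(1)},\ldots,w^{(8b)}\in K^n$ at random. Consider a pair $(z,l)$ with $z_l\neq0$, and let $B$ be the block containing $l$. The vectors $y^{(a)}=\phi_{z,l}(w^{(a)})$ are independent and uniform. If each of them has some property with probability at most $\pi$, then at least $4b$ of them have it with probability at most $2^{8b}\pi^{4b}$. We apply this twice.

A random vector is not $B$-regular with probability at most $\sum_{i=0}^{b}q^{i-n}<q^{b+1-n}\leq q^{-n/2}$. By Lemma \ref{bijection}, whether $y^{(a)}$ is $B$-regular depends on $z$ only through the $z_i$ with $i\in D$. For each $l$, these coordinates can be chosen in at most $q^{n(b+1)}$ ways. So the probability that for some $(z,l)$ at least $4b$ of the $y^{(a)}$ are not $B$-regular is at most
\[
n\,q^{n(b+1)}\cdot2^{8b}q^{-2bn}\leq n\,2^{8b-n(b-1)}.
\]
The probability that for some $(z,l)$ at least $4b$ of the $y^{(a)}$ are $B$-exceptional is at most
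\[
n\,q^{n^2}\cdot2^{8b}q^{-2b^2M}\leq n\,2^{8b-n^2}.
\]
Both bounds are independent of $q$ and tend to $0$ as $n$ grows. For large $n$ we can therefore fix the $w^{(a)}$ such that neither event occurs. Then for every $(z,l)$, at least one $y^{(a)}$ is $B$-regular and not $B$-exceptional.

\medskip
\noindent{\em The basic set.}
Let $W$ consist of the $e_i$, the vectors $\omega^{-1}e_i$ with $i\leq2b+1$, the vectors of all sets $U_B$, and the non-zero $w^{(a)}$. Given $z\neq0$, choose $l$ with $z_l\neq0$ and let $B$ be its block. Choose $a$ such that $y=y^{(a)}$ is $B$-regular and is completed by some $u\in U_B$. Then $y_l\neq0$. Substituting $e_p=u-\sum_{i\notin D}u_ie_i$ in \eqref{pivot} gives
\[
z=y_l\,w^{(a)}+\sum_{i\in B\setminus\{l\}}y_i\,e_i+y_p\,u+\sum_{i\notin D}\omega^{\varepsilon_i}(y_i-y_pu_i)\cdot\omega^{-\varepsilon_i}e_i .
\]
This is a combination of $n$ vectors of $W$, and its coefficients are the basis \eqref{coefficients}. So $W$ is basic. Finally,
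\[
|W|\leq n+(2b+1)+\lceil n/b\rceil M+8b=n+(11+o(1))n^{3/4}.\qedhere
\]
\end{proof}

\section{The size of saturating sets}\label{bounds}

\begin{theorem}\label{saturating}
Let $q$ be a prime power and let $r>n\geq1$.
\begin{itemize}
\item[{\rm(a)}] If $q\geq n\geq2$, then
\[
\ell_{q^n}(r,n)\leq(2n+1)\,q^{r-n}+\frac{q^{r-n}-1}{q-1},
\]
and $2n+1$ may be replaced by $2n$ if $q\geq2n-1$. The saturating sets are explicit.
\item[{\rm(b)}] In all cases, $\ell_{q^n}(r,n)\leq7n\,q^{r-n}$.
\item[{\rm(c)}] If $n\geq n_0$, then $\ell_{q^n}(r,n)\leq(n+12n^{3/4}+1)\,q^{r-n}$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Lemma \ref{lift} and Theorem \ref{explicit}. Lemma \ref{lift} also gives
\[
\ell_{q^n}(r,n)\leq(m(n,q)+1)\,q^{r-n}.
\]
We have $m(n,q)+1\leq7n$, by Lemma \ref{triangle} for $n\leq12$ and by Theorem \ref{oneexchange} for $n\geq13$. This proves (b). Part (c) follows from Theorem \ref{twoexchanges}.
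\end{proof}

\begin{corollary}\label{main}
Let $r>R\geq1$ and let $Q$ be a prime power such that $Q^{r/R}$ is an integer. Then
\[
\frac{1}{e}\,R\,Q^{(r-R)/R}<\ell_Q(r,R)\leq 7\,R\,Q^{(r-R)/R}.
\]
\end{corollary}
\begin{proof}
The lower bound is Result \ref{lower}. Put $g=\gcd(r,R)$, $R=gn$ and $r=gr'$. Write $Q=p^h$ with $p$ prime. Since $Q^{r/R}=p^{hr'/n}$ is an integer and $\gcd(r',n)=1$, we see that $n$ divides $h$. So $Q=q^n$ for a prime power $q$, and $q^{r'-n}=Q^{(r-R)/R}$. By Result \ref{sum} and Theorem \ref{saturating}(b),
\[
\ell_Q(r,R)\leq g\,\ell_{q^n}(r',n)\leq7gn\,q^{r'-n}=7\,R\,Q^{(r-R)/R}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{saturating}(a) has a smaller main term than Result \ref{denaux} for every $n\geq4$. The gain is amplified in the covering density. A code over $K$ of length $N$, codimension $r$ and covering radius $n$ has density at most $\binom{N}{n}q^{n(n-r)}\leq\bigl(eN/(nq^{r-n})\bigr)^n$. For the codes of Theorem \ref{saturating}(c) this is $(e+o(1))^n$ as $n\to\infty$, uniformly in $q$ and $r$. For large $q$, the corresponding bound in \cite{Denaux} is about $(en)^n$.
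\end{remark}

\begin{remark}
Two questions are not settled here. First, for $Q=q^R$ and large $R$, our upper bound and Result \ref{lower} still differ by a factor $e+o(1)$. Since $m(n,q)\geq n$, this gap cannot be narrowed by Lemma \ref{lift}. Second, our method needs a subfield of the right index, so it does not give \eqref{problem} when $Q^{r/R}$ is not an integer. The first such case is that of $1$-saturating sets in planes of non-square order. For $R\geq3$, $r\equiv1\pmod R$ and general $Q$, bounds with an additional factor $(\ln Q)^{1/R}$ can be found in \cite{DMP23}.
\end{remark}

\end{document}
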